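\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{tabularx,booktabs,paralist,xspace}
\usepackage[square,numbers]{natbib}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\problemdef}[3]{
  \begin{center}
  \begin{minipage}{0.95\columnwidth}
    \noindent\textsc{#1}\vspace{5pt}\\
    \setlength{\tabcolsep}{3pt}
    \begin{tabularx}{\textwidth}{@{}lX@{}}
      \textbf{Input:}    & #2 \\
      \textbf{Question:} & #3
    \end{tabularx}
  \end{minipage}
  \end{center}}

\newcommand{\MTsum}{\textsc{MinTimeline}$_+$\xspace}
\newcommand{\MTmax}{\textsc{MinTimeline}$_\infty$\xspace}
\newcommand{\UBP}{\textsc{Unary Bin Packing}\xspace}
\newcommand{\XP}{\textrm{XP}\xspace}
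\newcommand{\Wone}{\textrm{W[1]}\xspace}
\newcommand{\FPT}{\textrm{FPT}\xspace}
\newcommand{\NP}{\textrm{NP}\xspace}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\len}{len}

\title{Short Proofs for the Parameterized Complexity\\ of Network Untangling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Network untangling asks for at most~$k$ activity intervals per vertex of a temporal graph such that every edge has an active endpoint whenever it appears. A bound~$\ell$ is imposed either on the length of each interval or on the total length. The two main theorems of Froese, Kunz, and Zschoche~[IJCAI 2022] concern temporal graphs with few vertices: with~$n$ vertices, the first variant is \Wone-hard for the parameter~$n$ even if~$\ell=1$, and the second is fixed-parameter tractable for~$n+\ell$.

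We give short proofs of both theorems. The algorithm cuts the time axis periodically and solves one integer linear program per offset. The hardness proof is a single reduction in place of a chain of three. The same reduction shows that the second variant is \Wone-hard for~$n$ alone, which answers the question left open by Froese et al.
\end{abstract}

\section{Introduction}

A temporal graph is a sequence of graphs, its \emph{layers}, on a common vertex set. It records which entities of a network interact at which times. Rozenshtein, Tatti, and Gionis~\cite{RTG21} proposed to summarize such data by a few short periods of activity for each entity, chosen so that every interaction involves an active entity. The resulting task, called network untangling, is a temporal version of \textsc{Vertex Cover}.

Formally, let~$\G=(V,(E_t)_{t\in[\tau]})$ be a temporal graph. A \emph{timeline} is a set~$\T$ of triples~$(v,a,b)$ with~$v\in V$ and~$1\le a\le b\le\tau$. Such a triple is an \emph{interval of~$v$}. It has \emph{length}~$b-a$ and makes~$v$ \emph{active} at the times~$a,\ldots,b$. The timeline \emph{covers}~$\G$ if, for all~$t\in[\tau]$, every edge in~$E_t$ has an endpoint that is active at time~$t$. It is a \emph{$k$-activity timeline} if no vertex has more than~$k$ intervals. There are two ways of asking for short intervals.

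\problemdef{\MTmax}
{A temporal graph~$\G$ and integers~$k,\ell\ge0$.}
{Can~$\G$ be covered by a $k$-activity timeline in which each interval has length at most~$\ell$?}

\problemdef{\MTsum}
{A temporal graph~$\G$ and integers~$k,\ell\ge0$.}
{Can~$\G$ be covered by a $k$-activity timeline whose interval lengths add up to at most~$\ell$?}

Froese, Kunz, and Zschoche~\cite{FKZ} classified both problems with respect to the parameters~$n=|V|$, $\tau$, $k$, and~$\ell$, with one case left open. Their two main theorems separate the problems: \MTsum is in \FPT for~$n+\ell$, whereas \MTmax is \Wone-hard for~$n$ already when~$\ell=1$. In this paper, we reprove both theorems by simpler arguments and settle the open case.

\paragraph{Related Work.}
Both problems are \NP-hard~\cite{RTG21}. They remain so for~$\tau=3$, $k=2$, and~$\ell=0$, but they are in \XP for~$n$ and in \FPT for~$n+k$~\cite{FKZ}. Dondi and Lafond~\cite{DL25} proved that \MTsum with~$k=1$ is in \FPT for~$\ell$. Herrmann et al.~\cite{HKMS25} studied \MTmax under temporal width parameters, along with a counterpart for \textsc{Dominating Set}. Dondi, Mateiu, and Popa~\cite{DMP26} gave approximation algorithms, heuristics, and an integer linear program (ILP) for \MTsum whose number of variables grows with~$\tau$.

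The closest earlier work is~\cite{FKZ}, which contains the only proofs of the two theorems that we know of. Its algorithm~\cite[Theorem~9]{FKZ} groups the intervals of positive length into connected components, guesses the layers and intervals of each component as well as the order of the components, and embeds them greedily into the input. A permutation argument justifies the embedding. What remains is an instance with~$\ell=0$ and individual vertex budgets, which is solved by an ILP. Its hardness proof~\cite[Theorem~12]{FKZ} leads from \UBP to a variant with budgets shared by sets of vertices, then to a variant with individual budgets, and finally to \MTmax.

\paragraph{Our Contributions.}
\Cref{tab:results} lists the results. Our proofs use no lemma of~\cite{FKZ} and no auxiliary problem. They rely on the same two external results as the original proofs, both stated in \cref{sec:prelim}.

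For the algorithm (\cref{thm:fpt}), we observe that a solution of total length at most~$\ell$ avoids one of~$\ell+1$ periodic ways of cutting the time axis. The pieces can then be treated by one ILP, so there are no components to guess, order, or embed. The cutting is the shifting technique of Baker~\cite{Baker94} and of Hochbaum and Maass~\cite{HM85}, which here loses nothing. The ILP extends the one for~$\ell=0$ in~\cite[Lemma~10]{FKZ} from single layers to short sequences of layers.

For the hardness result (\cref{thm:max}), we keep the idea from~\cite[Lemma~13]{FKZ} that the one inactive vertex of a clique selects a bin, and that tight budgets and staggered intervals preserve this choice over time. What is new is a symmetric arrangement of three cliques that take turns. All vertices then need the same budget, so the two further reductions disappear. Moreover, no interval can serve two turns, so one pigeonhole argument replaces the analysis of how the intervals are aligned. (Keeping gadgets too far apart for one interval is a familiar device; see, for example, \cite{HKMS25}.)

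Finally, one more count shows that the same temporal graph makes \MTsum \Wone-hard for~$n$ (\cref{thm:sum}). This is the case left open in~\cite{FKZ}, and we are not aware of an earlier solution.

\begin{table}[t]
  \centering
  \caption{The results proved in this paper.}
  \label{tab:results}
  \medskip
  \begin{tabular}{llll}
    \toprule
    Problem & Parameter & Result & Status in~\cite{FKZ}\\
    \midrule
    \MTsum & $n+\ell$ & \FPT (\cref{thm:fpt}) & Theorem~9\\
    \MTmax & $n$, with $\ell=1$ & \Wone-hard (\cref{thm:max}) & Theorem~12\\
    \MTsum & $n$ & \Wone-hard (\cref{thm:sum}) & open\\
    \bottomrule
  \end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

We write~$[x]\coloneqq\{1,\ldots,x\}$ and~$\mathbb N_0\coloneqq\{0,1,2,\ldots\}$.

\paragraph*{Timelines.}
For a timeline~$\T$, let~$k_v(\T)$ be the number of intervals of the vertex~$v$, and let~$\len(\T)\coloneqq\sum_{(v,a,b)\in\T}(b-a)$. An interval~$(v,a,b)$ \emph{meets} a set of times if that set contains one of~$a,\ldots,b$. The size of~$\G$ is~$|\G|\coloneqq n+\sum_{t}\max\{1,|E_t|\}$.

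\paragraph*{Parameterized Complexity.}
We use the standard notions of \FPT, \XP, and \Wone-hardness~\cite{DF13}, and the following two results.
\begin{compactitem}
  \item The feasibility of an ILP with~$p$ variables and encoding length~$L$ can be decided in~$g(p)\cdot L^{O(1)}$ time for a computable function~$g$ (Lenstra~\cite{L83}; see also Kannan~\cite{K87}).
  \item \UBP is \Wone-hard for the number~$\beta$ of bins (Jansen et al.~\cite{JKMS13}). Its input consists of positive integers~$s_1,\ldots,s_m$, $\beta$, and~$B$, all written in unary. The question is whether there is a \emph{packing}, that is, a map~$f\colon[m]\to[\beta]$ under which the \emph{load}~$\sum_{i:f(i)=j}s_i$ of every bin~$j$ is at most~$B$.
\end{compactitem}

\section{Parameterizing \MTsum by~$n+\ell$}

We begin with the positive result.

\begin{theorem}\label{thm:fpt}
  \MTsum is fixed-parameter tractable with respect to~$n+\ell$.
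\end{theorem}

The idea is to cut~$\G$ into short blocks without cutting any interval of a solution. After that, it only matters how many blocks of each kind are covered in each way.

\begin{proof}
  Let~$(\G,k,\ell)$ be an instance. For an offset~$r\in\{0,\ldots,\ell\}$, cut~$\G$ between the layers~$t$ and~$t+1$ for all~$t\in[\tau-1]$ with~$t\equiv r\pmod{\ell+1}$. This splits~$\G$ into \emph{blocks} of at most~$\ell+1$ layers each. An interval~$(v,a,b)$ crosses exactly~$b-a$ gaps between consecutive layers, so a solution crosses at most~$\ell$ gaps altogether. As each gap is cut for only one of the~$\ell+1$ offsets, there is an offset for which the solution crosses no cut. It therefore suffices to decide, for each~$r$, whether some solution has all of its intervals inside blocks.

  Fix~$r$, and view each block as a temporal graph on~$V$ whose layers are numbered from~$1$. For each temporal graph~$\HH$ that occurs as a block, let~$c(\HH)$ be the number of its occurrences, and let~$\C(\HH)$ be the set of all timelines covering~$\HH$. Take a variable~$x_{\HH,\T}\in\mathbb N_0$ for each such~$\HH$ and each~$\T\in\C(\HH)$, subject to
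  \begin{alignat}{2}
    \sum_{\T\in\C(\HH)} x_{\HH,\T} &= c(\HH) &\qquad&\text{for each }\HH,\label{eq:blocks}\\
    \sum_{\HH}\sum_{\T\in\C(\HH)} k_v(\T)\,x_{\HH,\T} &\le k &&\text{for each }v\in V,\label{eq:budget}\\
    \sum_{\HH}\sum_{\T\in\C(\HH)} \len(\T)\,x_{\HH,\T} &\le \ell.\label{eq:length}
  \end{alignat}
  A timeline that covers~$\G$ and crosses no cut is the same as a choice of one covering timeline for every block. Given such a choice, let~$x_{\HH,\T}$ count the occurrences of~$\HH$ for which~$\T$ is chosen. Then~\eqref{eq:blocks} holds. Conversely, every solution of~\eqref{eq:blocks} arises in this way: for each~$\T\in\C(\HH)$, choose~$\T$ for~$x_{\HH,\T}$ of the occurrences of~$\HH$. The left-hand sides of~\eqref{eq:budget} and~\eqref{eq:length} are then the number of intervals of~$v$ and the total length of the combined timeline. Hence the ILP is feasible if and only if some solution crosses no cut.

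  There are at most~$(\ell+1)2^{n^2(\ell+1)}$ different blocks, each with at most~$2^{n(\ell+1)^2}$ timelines. Thus the number of variables is bounded in terms of~$n+\ell$, and each of the~$\ell+1$ ILPs can be written down and solved by Lenstra's algorithm in \FPT time.
\end{proof}

\section{Parameterizing \MTmax by~$n+\ell$}\label{sec:max}

We turn to the negative result.

\begin{theorem}\label{thm:max}
  \MTmax is \Wone-hard with respect to~$n$, even if~$\ell=1$.
\end{theorem}

The construction uses three cliques, each with one vertex per bin. The cliques take turns in cyclic order, and an item of size~$s$ lasts for~$s$ full rounds. In each turn, the budget leaves exactly one vertex of the current clique inactive, and this vertex names a bin. Consecutive turns of the same item share a layer, whose edges force them to name the same bin. \Cref{fig:reduction} shows an example.

\begin{figure}[t]
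  \centering
  \begin{tikzpicture}[xscale=1.05,yscale=0.6]
    \foreach \y/\lft/\rgt in {6/1/1,6/3/4,3.5/1/2,3.5/4/5,1/2/3,1/5/5,
        7/7/7,4.5/7/8,2/8/8,7/10/10,4.5/10/11,2/11/11}
      \fill[rounded corners,gray!45] (\lft-0.22,\y-0.3) rectangle (\rgt+0.22,\y+0.3);
    \foreach \y/\lab in {7/{1,1},6/{1,2},4.5/{2,1},3.5/{2,2},2/{3,1},1/{3,2}} {
      \node at (0,\y) {$v_{\lab}$};
      \foreach \x in {1,...,12}
        \node[circle,fill,inner sep=1.2pt] at (\x,\y) {};
    }
    \foreach \x/\hi/\lo in {1/7/4.5,4/7/4.5,7/7/4.5,10/7/4.5,
        2/4.5/2,5/4.5/2,8/4.5/2,11/4.5/2,3/7/2} {
      \pgfmathsetmacro{\ym}{(\hi+\lo-1)/2}
      \draw (\x,\hi) -- (\x,\hi-1);
      \draw (\x,\lo) -- (\x,\lo-1);
      \draw (\x,\hi-1) .. controls (\x+0.3,\ym) .. (\x,\lo);
      \draw (\x,\hi) .. controls (\x-0.45,\ym) .. (\x,\lo-1);
    }
    \foreach \x in {1,...,12} \node at (\x,7.9) {\footnotesize$\x$};
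    \draw[dotted] (6.5,-0.4) -- (6.5,8.2);
    \draw[dotted] (9.5,-0.4) -- (9.5,8.2);
    \node at (3.5,-0.1) {$I_1$};
    \node at (8,-0.1) {$I_2$};
    \node at (11,-0.1) {$I_3$};
  \end{tikzpicture}
  \caption{The temporal graph for item sizes~$2,1,1$ and~$\beta=B=2$, so that~$k=2$. Each column is a layer. The gray intervals encode the packing with item~1 in bin~1 and items~2 and~3 in bin~2.}
  \label{fig:reduction}
\end{figure}

\begin{proof}
  Let~$(s_1,\ldots,s_m,\beta,B)$ be an instance of \UBP and let~$S\coloneqq\sum_i s_i$. Instances with~$S>\beta B$ have no packing, and those with~$S<\beta B$ can be padded with items of size~$1$. So we assume~$S=\beta B$. In a packing, every bin then has load exactly~$B$.

  \emph{Construction.}
  Set~$\tau\coloneqq3S$ and~$k\coloneqq S-B$. Split~$[\tau]$ into consecutive \emph{segments}~$I_1,\ldots,I_m$ with~$|I_i|=3s_i$. A time~$t\in[\tau]$ is \emph{busy} if it is not the last one in its segment. The temporal graph~$\G$ has the~$n=3\beta$ vertices~$v_{p,j}$, where~$j\in[\beta]$ and the index~$p$ is read modulo~$3$. Its layers are
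  \[
    E_t\coloneqq
    \begin{cases}
      \bigl\{\{v_{p,j},v_{q,j'}\}\bigm| p,q\in\{t,t+1\},\ j\ne j'\bigr\} & \text{if $t$ is busy,}\\
      \emptyset & \text{otherwise.}
    \end{cases}
  \]
  This takes polynomial time. We show that a packing exists if and only if~$(\G,k,1)$ is a yes-instance.

  Write~$K_p\coloneqq\{v_{p,1},\ldots,v_{p,\beta}\}$. For~$p\in[\tau]$, let the \emph{window}~$W_p$ consist of the busy times among~$p-1$ and~$p$. Every window is nonempty, since segments have at least three elements, and~$K_p$ is a clique at every time in~$W_p$. Every busy time~$t$ lies in both~$W_t$ and~$W_{t+1}$.

  \emph{From a packing to a timeline.}
  Given a packing~$f$, let
  \[
    \T_f\coloneqq\{(v_{p,j},\min W_p,\max W_p)\mid i\in[m],\ p\in I_i,\ j\in[\beta]\setminus\{f(i)\}\}.
  \]
  All of these intervals have length at most~$1$. The segment~$I_i$ contains~$s_i$ numbers of each residue modulo~$3$, so the vertex~$v_{p,j}$ has~$\sum_{i:f(i)\ne j}s_i=S-B=k$ intervals. At a busy time~$t\in I_i$, all~$v_{t,j}$ and~$v_{t+1,j}$ with~$j\ne f(i)$ are active. They cover~$E_t$, because the two endpoints of an edge differ in their second index.

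  \emph{From a timeline to a packing.}
  Let~$\T$ be a solution for~$(\G,k,1)$. Say that an interval \emph{serves}~$p\in[\tau]$ if it belongs to a vertex of~$K_p$ and meets~$W_p$. No interval serves two numbers~$p<q$: we would have~$K_p=K_q$, hence~$q\ge p+3$ and~$\min W_q-\max W_p\ge2$, but intervals have length at most~$1$.

  Since~$K_p$ is a clique during~$W_p$, at least~$\beta-1$ of its vertices have an interval serving~$p$. On the other hand,
  \begin{equation}\label{eq:tight}
    |\T|\le 3\beta k=3(\beta S-\beta B)=(\beta-1)\tau.
  \end{equation}
  So each~$p\in[\tau]$ is served by exactly~$\beta-1$ intervals, and exactly one vertex~$v_{p,h(p)}$ of~$K_p$ has no interval serving~$p$. This vertex is inactive throughout~$W_p$.

  At a busy time~$t$, both~$v_{t,h(t)}$ and~$v_{t+1,h(t+1)}$ are inactive. They are therefore not adjacent in~$E_t$, which means~$h(t)=h(t+1)$. Thus~$h$ takes a single value~$f(i)$ on each segment~$I_i$.

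  Finally, fix a bin~$j$. The vertex~$v_{3,j}$ has a separate interval for every multiple~$p\in[\tau]$ of~$3$ with~$h(p)\ne j$. Hence~$\sum_{i:f(i)\ne j}s_i\le k=S-B$, that is, bin~$j$ has load at least~$B$. The loads add up to~$\beta B$, so all of them equal~$B$, and~$f$ is a packing.
\end{proof}

The theorem extends to every fixed~$\ell\ge1$ by inserting~$\ell-1$ empty layers between any two consecutive layers. An interval of length at most~$\ell$ can then contain two consecutive original layers, but never three.

\section{Parameterizing \MTsum by~$n$}

The graph just constructed also shows that~$\ell$ cannot be dropped from the parameter in \cref{thm:fpt}, unless $\FPT=\Wone$.

\begin{theorem}\label{thm:sum}
  \MTsum is \Wone-hard with respect to~$n$.
\end{theorem}

\begin{proof}
  Take~$\G$ and~$k$ from the proof of \cref{thm:max}, and set~$\ell\coloneqq(\beta-1)(\tau-2m)$. We show that a packing exists if and only if~$(\G,k,\ell)$ is a yes-instance of \MTsum.

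  The window~$W_p$ has one element if~$p$ is the first or the last number of a segment, and two elements otherwise. Hence, for a packing~$f$, the $k$-activity timeline~$\T_f$ covers~$\G$ and satisfies~$\len(\T_f)=(\beta-1)(\tau-2m)=\ell$.

  Conversely, let~$\T$ be a solution. By the bound~\eqref{eq:tight}, which holds for every $k$-activity timeline, the number of pairs~$(v,t)$ with~$v$ active at time~$t$ is at most
  \[
    \len(\T)+|\T|\le\ell+(\beta-1)\tau=2(\beta-1)(\tau-m).
  \]
  At each of the~$\tau-m$ busy times~$t$, the disjoint cliques~$K_t$ and~$K_{t+1}$ each need~$\beta-1$ active vertices. This accounts for all of the pairs. In particular, for every~$t\in[\tau]$, no vertex of~$K_{t+2}$ is active at time~$t$. So each vertex is inactive at every third time, and all intervals in~$\T$ have length at most~$1$. Thus~$\T$ solves the instance~$(\G,k,1)$ of \MTmax, and the proof of \cref{thm:max} yields a packing.
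\end{proof}

Jansen et al.~\cite[Theorem~3]{JKMS13} also showed that, under the Exponential Time Hypothesis (ETH), \UBP has no algorithm with running time~$g(\beta)|I|^{o(\beta/\log\beta)}$ on instances~$I$, for any function~$g$. Since~$n=3\beta$, we recover the lower bound for \MTmax from~\cite[Corollary~15]{FKZ} and obtain it for \MTsum as well.

\begin{corollary}
  Assuming the ETH, there is no function~$g$ for which \MTmax with~$\ell=1$ or \MTsum is solvable in~$g(n)|\G|^{o(n/\log n)}$ time.
\end{corollary}

\noindent
Bringmann, D\"urr, and W\k{e}grzycki~\cite{BDW26} recently removed the logarithmic loss for bin packing, ruling out time~$2^{o(m)}B^{o(\beta)}$ under the ETH. As~$|\G|\in O(\beta^3B)$, their bound carries over through the same reduction.

\section{Conclusion}

Both main theorems of Froese et al.~\cite{FKZ} follow from elementary counting on top of Lenstra's algorithm and the hardness of \UBP. With \cref{thm:sum}, their classification for the parameters~$n$, $\tau$, $k$, and~$\ell$ is complete. We close with two questions.
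\begin{compactitem}
  \item Our algorithm solves ILPs with exponentially many variables. What is the best possible dependence on~$n+\ell$ for \MTsum?
  \item Our reduction uses large cliques. How sparse can the layers be before the problems become fixed-parameter tractable for~$n$?
\end{compactitem}

\end{document}
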